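\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Two-Dimensional Range Searching in External Memory\\ with Logarithmic Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic external memory structure for orthogonal range reporting on $n$ points in the plane. For every block size $B$, it occupies $O(\frac{n}{B}\cdot\frac{\lg (n/B)}{\lg\lg_B n})$ blocks, reports $k$ points in $O(\lg_B n+k/B)$ I/Os, and is updated in $O(\lg_B n)$ amortized I/Os. The space and the query cost are optimal. Under these two bounds, the best update cost previously known for all $B$ was $O(\lg_B^2 n)$. The same method gives $(1+\epsilon)$-approximate range counting in $O(\lg_B n)$ I/Os per query and per update.
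\end{abstract}

\section{Introduction}

In the \emph{orthogonal range reporting problem}, we maintain a set $S$ of $n$ points in $\R^2$ under insertions and deletions.\footnote{We take all x-coordinates to be distinct, and likewise all y-coordinates. Ties can be broken lexicographically.} A query specifies an axis-parallel rectangle $q$ and asks for the points of $S\cap q$. We write $k=|S\cap q|$. In \emph{approximate range counting}, the query asks instead for a number between $(1-\epsilon)k$ and $(1+\epsilon)k$, where $\epsilon>0$ is a constant.

\head{Motivation.} A rectangle is a conjunction of two range predicates, as in ``\emph{list the orders placed last March with a value between 500 and 800 dollars}''. For one predicate, the B-tree has optimal space and query cost, together with logarithmic updates. For two predicates, the optimal space and query cost have been known since 1999. It has remained open whether they can be combined, for every block size, with the update cost of a B-tree.

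\head{Computation Model.} We work in the external memory model \cite{av88}. The disk consists of blocks of $B\ge 2$ words, and an I/O moves one block between the disk and a memory of $\Omega(B)$ words. Space is measured in blocks and time in I/Os. We assume that $n\ge B$ and that a word has $\Omega(\lg n)$ bits. Coordinates are only copied and compared. Bounds are worst-case unless called amortized. We use $\lg_b x$ for $\max\{1,\log_b x\}$, with default base 2.

\subsection{Previous Work}

Following \cite{rs94,sr95}, Arge, Samoladas and Vitter \cite{asv99} obtained $O(\lg_B n+k/B)$ query cost with $O(\frac nB\cdot\frac{\lg(n/B)}{\lg\lg_B n})$ space. They proved that this space is necessary in the indexability model, even if the term $\lg_B n$ is raised to a constant power. An update in their structure takes $O(\lg_B n\cdot \lg n/\lg\lg_B n)$ I/Os.

Nekrich \cite{n11} studied how far the update cost can be lowered. For $B=\Omega(\lg^4 n)$, buffering gave him $O(1)$ amortized I/Os with optimal space and query cost. For smaller $B$ he obtained the three tradeoffs in the table below. The second of them is randomized and needs integer coordinates.

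\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
source & space & query, besides $O(k/B)$ & update (amortized)\\
\hline
\cite{asv99} & optimal & $O(\lg_B n)$ & $O(\lg_B n\cdot\lg n/\lg\lg_B n)$\\
\cite{n11} & optimal & $O(\lg_B n)$ & $O(\lg_B^2 n)$\\
\cite{n11} & $O(\frac nB\lg n)$ & $O(\lg_B n)$ & $O(\lg_B^{1+\epsilon} n)$\\
\cite{n11} & $O(\frac nB\lg n)$ & $O(\lg_B n\,(\lg\lg_B n)^2)$ & $O(\lg_B n\,(\lg\lg_B n)^2)$\\
this paper & optimal & $O(\lg_B n)$ & $O(\lg_B n)$\\
\hline
\end{tabular}
\end{center}

In RAM, Mortensen \cite{m03} achieved $O(\lg n)$ update time and $O(\lg n+k)$ query time in $O(n\lg n/\lg\lg n)$ space, which covers the case $B=O(1)$. Faster RAM structures followed \cite{m06,ct17}. All of them may spend a separate memory access on each reported point.

Exact dynamic counting takes $O(\lg_B^2 n)$ I/Os per query and amortized update \cite{gaa03}. For $B=O(1)$ and polylogarithmic updates, it requires $\lg^{1.5-o(1)} n$ query cost \cite{lwy18}. The approximate planar structures of \cite{n09,cw13} are static. We know of no earlier dynamic structure that allows a relative error in return for logarithmic queries and updates.

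\subsection{Our Results}

Our main result answers the question above.

\begin{theorem}\label{thm:report}
Orthogonal range reporting admits, for every $B\ge2$, a deterministic structure with space $O(\frac nB\cdot\frac{\lg(n/B)}{\lg\lg_B n})$, query cost $O(\lg_B n+k/B)$, and amortized update cost $O(\lg_B n)$.
\end{theorem}

The improvement lies in the range $B=O(\lg^4 n)$, where it is a factor of $\lg_B n$ over the best structure with the same space and query cost. For larger $B$, the buffered structure of \cite{n11} remains faster to update, and we do not claim that our update bound is optimal. Our second result uses the same machinery.

\begin{theorem}\label{thm:count}
Approximate range counting admits, for every $B\ge2$ and constant $\epsilon>0$, a deterministic structure with space $O(\frac nB\lg_{B\lg n} n)$, query cost $O(\lg_B n)$, and amortized update cost $O(\lg_B n)$.
\end{theorem}

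We follow the plan with which Tao \cite{t14} removed a factor of $\lg_B n$ from the update cost of one-dimensional top-$k$ reporting, another problem whose hard case is polylogarithmic $B$. The plan has three parts. Large outputs are left to a simple algorithm whose overhead they absorb. Small outputs are served by a tree whose fanout grows with both $B$ and $\lg n$, and whose nodes retain only a few extreme elements of each child. Everything else is summarized by lazily repaired pivots, and by integers so short that many of them share a block.

In the plane there is a tree on each axis, and extreme points must be kept for each \emph{pair} of nodes. If the trees have height $H$, a point can be extreme in $\Theta(H^2)$ pairs, so the plan alone gives a quadratic update cost. Our main observation is that it suffices to keep the points that are extreme below a \emph{cut}, placed a constant number of pivots away from the boundary of a node. The pairs affected by an update then form an antichain in the $H\times H$ grid of levels, and there are only $O(H)$ of them. A monotone walk through the same grid replaces dynamic fractional cascading \cite{mn90}, whose $\lg\lg n$ overhead we cannot afford.

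Two other ingredients have precedents. Nekrich \cite{n11} also divides the y-sorted list of a node into groups and copies out only points that are sparse in their group. Munro and Nekrich \cite{mn19} also make the search costs along a path telescope, by means of weights.

\section{A Base Structure}\label{sec:base}

Let $N$ be the size of $S$ at the last global rebuilding. After $N/2$ updates we rebuild by inserting the points one at a time. This keeps $n=\Theta(N)$ and changes the amortized cost by a constant factor. Set
\[
h=\lg_B N,\qquad f=\big\lceil\max\{B^{1/20},\sqrt{\lg N},f_0\}\big\rceil,\qquad g=\lg_B f,\qquad K=Bf^{a},
\]
where $f_0$ is a large constant and $a\ge10$ is an integer constant chosen by the application. Our trees will have at most $H=O(\lg_f(N/B))$ levels. Since $\lg f=\Omega(\lg B)$, we have
\begin{equation}\label{eq:par}
Hg=O(h),\qquad\text{and each of $H$, $h$, $\lg N$ is $O(f^2)$.}
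\end{equation}
An operation in a B-tree with $Bf^{O(1)}$ keys takes $O(g)$ I/Os.

\head{Trees.} Let $\cX$ and $\cY$ be weight-balanced B-trees \cite{av03} on the x- and y-coordinates, with branching parameter $f$ and fewer than $K$ coordinates per leaf. We call their nodes \emph{x-nodes} and \emph{y-nodes}. The coordinates of a deleted point stay until the next rebuilding. Leaves are on level 0, and the root is always internal (at first it has one child).

The \emph{weight} of a node is the number of coordinates below it. We use the following standard properties. A node has $O(f)$ children, and there are $O(1+N/K)$ nodes. A node on level $i$ has weight $O(f^iK)$, and it splits only after $\Omega(f^iK)$ insertions below it.

Each node $v$ has a half-open \emph{range} $I(v)$. The range of the root is $\R$, and the ranges of the children of $v$ partition $I(v)$. The children are indexed by a B-tree, so descending a path costs $O(Hg)=O(h)$. For an x-node $v$, let $S_v$ be the set of points with x-coordinate in $I(v)$. We say that a point lies in an interval of the y-axis if its y-coordinate does.

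\head{Strips.} For each x-node $v$, we partition the y-axis into half-open intervals, the \emph{strips} of $v$. Each strip holds between $K$ and $4K$ points of $S_v$. The lower bound is waived when $\R$ is the only strip, as it is at every leaf. The strips of $v$ are doubly linked and indexed by a B-tree. Each strip keeps its points in a B-tree sorted by y-coordinate. It also keeps them in a \emph{local structure}, chosen by the application. The following is immediate.

\begin{observation}\label{obs:size}
An interval that contains at most $t$ strips of $v$ meets at most $t+2$ of them, and so holds at most $4(t+2)K$ points of $S_v$.
\end{observation}

\head{Records.} Let $v$ be an x-node and $z$ an internal y-node. If $I(z)$ contains a strip of $v$, we create a \emph{record} $R(v,z)$. The strips of $v$ contained in $I(z)$ are its \emph{inner strips}. The record stores:
\begin{itemize}
\item[(a)] for each child $z'$ of $z$, in a B-tree ordered by range: a flag telling whether $I(z')$ contains at least 9 strips of $v$, a pointer to $R(v,z')$ if it exists, and a pointer to an inner strip closest to $I(z')$;
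\item[(b)] a pointer to $R(\mathit{parent}(v),z)$ if it exists;
\item[(c)] a \emph{payload}, chosen by the application.
\end{itemize}
The payload may depend only on the ranges of the children of $v$ and $z$, on the points of $S_v$ in $I(z)$, and on those strips of $v$ and of its children that are contained in $I(z)$.

A record keeps its address throughout its life. Two global B-trees, keyed by $(v,z)$ and by $(z,v)$, list all records. Finally, each strip has a \emph{list} of the at most $H$ records to which it is inner, together with the ranges of their y-nodes. These ranges are nested. Hence a B-tree on the list finds, in $O(g)$ I/Os, the record on a given level, or the lowest record whose y-node contains a given value.

To \emph{refresh} the payloads means to adjust them to the insertion or deletion of one point while all ranges and strip endpoints stay fixed. The rest of this section establishes the next lemma.

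\begin{lemma}\label{lem:base}
Suppose that a local structure is updated in $O(g)$ amortized I/Os, and that a payload can be computed from scratch in $O(Kg/f^3)$ I/Os. Then:
\begin{itemize}
\item[(i)] There are $O(H(1+N/K))$ strips. Apart from local structures and payloads, the space is $O(HN/B)$.
\item[(ii)] Given a leaf of $\cX$ and a value $y$, we can find the strip containing $y$ at the leaf and at all of its ancestors in $O(h)$ I/Os.
\item[(iii)] An update takes $O(h)$ amortized I/Os, plus the cost of refreshing the payloads.
\end{itemize}
\end{lemma}

\head{Space.} Each level of $\cX$ stores every point once and has $O(1+N/K)$ strips. Each strip accounts for at most $H$ records of $O(1+f/B)$ blocks each. If $N\ge K$, this is $O(K/B)$ blocks per strip. If $N<K$, there are $O(1)$ strips and records in all. Part (i) follows.

\head{Search.} We walk over pairs $(v,z)$ with $y\in I(z)$, starting from the given leaf and the root of $\cY$. The invariant is that $z$ is the root or $I(z)$ holds at least $9K$ points of $S_v$. By Observation~\ref{obs:size} with $t=0$, the record $R(v,z)$ then exists.

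Let $z'$ be the child of $z$ whose range contains $y$. If $z'$ is flagged, then $I(z')$ holds at least $9K$ points of $S_v$. So $z'$ is internal, and we move to $(v,z')$.

Otherwise $I(z')$ meets at most 10 strips of $v$. Every strip that meets $I(z)$ is inner or adjacent to an inner strip. Hence the strip containing $y$ is $O(1)$ links away from the one stored for $z'$, and we find it. We then move to $(\mathit{parent}(v),z)$, which preserves the invariant because $S_v\subseteq S_{\mathit{parent}(v)}$.

Each step costs $O(g)$ I/Os and goes either down in $\cY$ or up in $\cX$. The total is $O(Hg)=O(h)$, which proves part (ii).

\head{Update.} To insert or delete a point, we find its strips by part (ii), update their B-trees and local structures in $O(Hg)$ amortized I/Os, and refresh the payloads.

Next we \emph{repair} every strip whose size is no longer legal. A strip with more than $4K$ points is halved. A strip with fewer than $K$ points is merged with a neighbor, if there is one, and the result is halved if it exceeds $3K$ points. A new strip thus receives $\Omega(K)$ updates before it causes a repair.

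A repair at $v$ destroys and creates $O(1)$ strips, which costs $O(Kg)$ I/Os. The only affected records are $R(v',z)$, where $v'$ is $v$, its parent or one of its children, and $I(z)$ contains one of these strips. There are $O(fH)=O(f^3)$ of them. We first allocate or free these records, and then recompute their contents. Items (a) and (b) take $O(fh)=O(f^3)$ I/Os per record, and the list of a strip takes $O(Hh)=O(f^4)$. As $K\ge f^{10}$, any record or list is therefore computed in $O(Kg/f^3)$ I/Os. No other list changes, since a record appears or disappears only when all of its inner strips do.

A repair thus costs $O(Kg)$. This is $O(g)$ per update on each level of $\cX$.

\head{Rebalancing.} An insertion ends by adding its coordinates to $\cX$ and $\cY$, which may split nodes. We show that splitting a node of weight $w=\Omega(K)$ costs $O(wg)$ I/Os. This again amortizes to $O(g)$ per level, and completes the proof of part (iii).

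Suppose that an x-node splits. We build the strips of the two halves, and of the new root if there is one, in $O(wg)$ I/Os. Each new strip gets between $1.5K$ and $3K$ points, unless it is the only strip of a node with fewer points. We then recompute all records of the two halves, of their parent and of their children. These nodes have $O(fw/K)$ strips, and hence $O(Hfw/K)=O(f^3w/K)$ records. The total cost is $O(wg)$.

Suppose that a y-node $z$ splits, and let $\hat z$ be its parent, possibly a new root. We replace the records of $z$ by those of the two halves. We also recompute the records of $\hat z$ and the lists of the strips contained in $I(\hat z)$. Nothing else changes. The range $I(\hat z)$ holds $O(fw)$ points, so each level of $\cX$ has $O(fw/K)$ strips inside it that hold at least $K$ points. A smaller strip equals $\R$ and counts only if $\hat z$ is the root, in which case $\cX$ has only $O(fw/K)$ nodes. So $O(f^3w/K)$ records and lists are involved, and the cost is again $O(wg)$.

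\section{A Structure for Small Outputs}\label{sec:small}

Set $\tau=K/f^5$. We now choose the payloads so that any query with fewer than $\tau$ points can be answered from $O(H)$ small sets. These sets are the strips and certain \emph{buckets} stored in the records. A bucket in a record of $v$ is a subset of $S_v$ and, like a strip, has a local structure. A \emph{piece at $v$} is the set of points that one strip or bucket of $v$ has in some rectangle.

\begin{lemma}\label{lem:small}
Suppose that a local structure is updated in $O(g)$ amortized I/Os. We can maintain $O(H^2N/K)$ buckets of $O(f^2\tau)$ points each, in $O(h)$ amortized I/Os per update and $O(HN/B)$ space apart from local structures, with the following guarantee. Given a rectangle $q$, we can identify $O(H)$ pieces in $O(h)$ I/Os such that:
\begin{itemize}
\item[(i)] The pieces are disjoint subsets of $S\cap q$. If they hold fewer than $\tau$ points in total, their union is $S\cap q$.
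\item[(ii)] At most two pieces are at leaves. The rectangle of a piece at an internal node $v$ spans exactly some consecutive children of $v$. For all but $O(1)$ pieces, these include the first or the last child.
\end{itemize}
\end{lemma}

\head{Structure.} A record $R(v,z)$ has a payload only if $v$ is internal and the record has at least 13 inner strips. Its \emph{cut} $\pi$ is the lower endpoint of the 13th highest inner strip, to which we store a pointer.

For a child $u$ of $v$ and a child $z'$ of $z$, the \emph{cell} $(u,z')$ consists of the points of $S_u$ in $I(z')\cap(-\infty,\pi)$. The cell is \emph{active} if no strip of $u$ is contained in $I(z')\cap[\pi,\infty)$. Its \emph{top set} consists of its $\tau$ highest points, or of all its points if there are fewer. The \emph{upper bucket} $U(v,z)$ is the union of the top sets of the active cells. Each of these top sets is also kept in a B-tree of its own, reached through a B-tree on the $O(f^2)$ cells.

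The record also has a \emph{lower bucket}, defined by the same rules with the y-axis reversed. It has its own cut, cells and bottom sets. We discuss only the upper bucket, as the two are symmetric.

This payload has the dependencies that Section~\ref{sec:base} permits. To compute it, we spend $O(h+\tau g)$ I/Os per cell, which is $O(f^2\tau g)=O(Kg/f^3)$ in all. So Lemma~\ref{lem:base} applies. There are $O(H^2N/K)$ records with a payload. Each takes $O(f^2\tau/B)$ blocks apart from local structures, and by \eqref{eq:par} these add up to $O(HN/B)$.

\head{Query.} Let $q=[x_1,x_2]\times J$ with $J=[y_1,y_2]$. Find the leaves of $\cX$ containing $x_1$ and $x_2$. Each leaf contributes one piece, namely its points in $q$. If the leaves coincide, we are done.

Otherwise, consider the internal nodes $v$ on the two paths from the lowest common ancestor to the leaves. Let $X_v$ be the union of the ranges of those children of $v$ that are off the paths and inside $[x_1,x_2]$. The intervals $X_v$ are disjoint and cover the part of $[x_1,x_2]$ outside the two leaves. Except at the common ancestor, a nonempty $X_v$ includes the first or the last child of $v$.

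We use Lemma~\ref{lem:base}(ii) to find the strip containing $y_1$ at every such $v$. We also find the lowest y-node $z$ with $J\subseteq I(z)$. Each $v$ is then handled in $O(g)$ I/Os as follows.

If $J$ meets at most 14 strips of $v$, we intersect each of them with $X_v\times J$. These pieces cover $S\cap(X_v\times J)$.

Otherwise, $J$ contains at least 13 strips of $v$, among them the successor of the strip containing $y_1$. Thus $z$ is internal, $R(v,z)$ has a payload, and we find this record in the list of that successor. Let $b$ be the lower endpoint of the child of $z$ that contains $y_2$. Divide $J$ into $J^-=[y_1,b)$ and $J^+=[b,y_2]$. For $J^-$, we take two kinds of pieces:
\begin{itemize}
\item each of the at most 14 strips of $v$ that meet $I(z)\cap[\pi,\infty)$, intersected with $X_v\times(J^-\cap[\pi,\infty))$;
\item the bucket $U(v,z)$, intersected with $X_v\times J^-$.
\end{itemize}
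They are disjoint because the bucket lies below the cut. We treat $J^+$ symmetrically, with the lower bucket.

Part (ii) of the lemma is now clear, and part (i) follows from the next observation.

\begin{observation}
If the pieces for $J^-$ miss a point of $S\cap(X_v\times J^-)$, they hold at least $\tau$ points. The same is true of $J^+$.
\end{observation}

\begin{proof}
A missed point $p$ lies below the cut, and hence in a cell $(u,z')$. Since $b$ is a boundary between children of $z$, the whole part of $I(z')$ above $p$ belongs to $J^-$. Also, $I(u)\subseteq X_v$.

If the cell is active, then $p$ is not in its top set. That set therefore has $\tau$ points, all above $p$, and all of them belong to the piece from $U(v,z)$. If the cell is not active, a strip of $u$ lies in $I(z')\cap[\pi,\infty)\subseteq J^-$. It holds at least $K\ge\tau$ points, all of which belong to the pieces from the strips of $v$.

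For $J^+$, the argument is reversed. It uses the fact that $b$ is the lower endpoint of the only child of $z$ that $J^+$ meets.
\end{proof}

\head{Update.} By Lemma~\ref{lem:base}(iii), it remains to refresh the payloads in $O(h)$ I/Os when a point $p$ is inserted or deleted. Let $v_0,v_1,\dots$ and $z_0,z_1,\dots$ be the leaf-to-root paths of $p$ in $\cX$ and $\cY$. We write both paths to arrays on disk. For $i,j\ge1$, call $(i,j)$ \emph{critical} if:
\begin{itemize}
\item[(C1)] at least 13 strips of $v_i$ lie inside $I(z_j)$ and entirely above $p$; and
\item[(C2)] at most one strip of $v_{i-1}$ lies inside $I(z_{j-1})$ and entirely above $p$.
\end{itemize}

\begin{observation}
Every upper bucket that changes is $U(v_i,z_j)$ for a critical pair $(i,j)$.
\end{observation}

\begin{proof}
While the strip endpoints are fixed, so are the cuts and the choice of active cells. A bucket therefore changes only if $p$ enters or leaves the top set of an active cell. That cell must be $(v_{i-1},z_{j-1})$ in some record $R(v_i,z_j)$. Since $p$ is below the cut $\pi$, condition (C1) holds.

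Consider a strip of $v_{i-1}$ inside $I(z_{j-1})$ and above $p$. It cannot lie wholly below $\pi$, for the cell would then have $K\ge\tau$ points above $p$. It cannot lie wholly in $[\pi,\infty)$, because the cell is active. So it straddles $\pi$, and at most one strip does. This gives (C2).
\end{proof}

\begin{observation}\label{obs:chain}
There are at most $2H$ critical pairs.
\end{observation}

\begin{proof}
Suppose that $(i,j)$ and $(i',j')$ are critical, with $i<i'$ and $j<j'$. Then $S_{v_i}\subseteq S_{v_{i'-1}}$ and $I(z_j)\subseteq I(z_{j'-1})$. Consider the points of $S_{v_{i'-1}}$ that lie in $I(z_{j'-1})$ above $p$. By (C1) for $(i,j)$, there are at least $13K$ of them. By (C2) for $(i',j')$ and Observation~\ref{obs:size}, there are at most $12K$. This is a contradiction. Hence distinct critical pairs have distinct values of $i-j$.
\end{proof}

We list the critical pairs for each $i$ separately. The strips containing $p$ are already known. Let $\alpha$ be the 13th strip of $v_i$ after the one containing $p$, and let $\beta$ be the second strip of $v_{i-1}$ after the one containing $p$. Then (C1) holds exactly when $\alpha$ exists and $\alpha\subseteq I(z_j)$. Condition (C2) holds exactly when $\beta$ does not exist or $\beta\not\subseteq I(z_{j-1})$.

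The critical values of $j$ thus form an interval. We find the smallest $j$ satisfying (C1) in the list of $\alpha$, and increase $j$ for as long as (C2) holds. The same list supplies the records $R(v_i,z_j)$. This takes $O(g)$ I/Os for each $i$, plus $O(g)$ for each critical pair.

At a critical pair, $p$ lies in the cell $(v_{i-1},z_{j-1})$, and there is nothing to do unless that cell is active. For an insertion, we add $p$ to the top set and remove the lowest member if the size exceeds $\tau$. For a deletion, we act only if $p$ is in the top set. We remove $p$, and add the highest point of $S_{v_{i-1}}$ below the old top set, provided that it lies in $I(z_{j-1})$. This point is at most $\tau\le K$ positions below $p$ in $S_{v_{i-1}}$. It is therefore in the strip containing $p$ or in the preceding one, and is found in $O(g)$ I/Os.

In either case the bucket undergoes at most two updates. By Observation~\ref{obs:chain}, the refresh costs $O(Hg)=O(h)$ amortized I/Os. This completes the proof of Lemma~\ref{lem:small}.

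\section{A Structure for Range Reporting}

We need a local structure that can report. Let $d=\lceil\sqrt h\rceil+16$ and $\rho=\lg_d\min\{f,N/B\}$. The following lemma is a routine variant of the range tree of \cite{asv99}, and we prove it in the appendix.

\begin{lemma}\label{lem:local}
A set of $m=O(\min\{Bf^{10},N\})$ points can be kept in $O(\rho(1+m/B))$ blocks and updated in $O(g)$ amortized I/Os. The $k$ points in a rectangle are reported in $O(h+k/B)$ I/Os, and in $O(g+k/B)$ I/Os if the rectangle is unbounded to the left or to the right.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:report}]
Apply Lemma~\ref{lem:small} with $a=10$, so that $\tau=Bf^5$, and with the local structure of Lemma~\ref{lem:local}. The amortized update cost is $O(h)$.

To answer a query, we report its pieces into a temporary file. If a piece at $v$ includes the first or the last child of $v$, its rectangle can be extended to infinity on that side, since only points of $S_v$ are stored. By Lemma~\ref{lem:small}(ii), all but $O(1)$ pieces are of this kind. The pieces are disjoint, so the cost is $O(Hg+h+k/B)=O(h+k/B)$. If fewer than $\tau$ points were found, the file is the answer.

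Otherwise $k\ge\tau$, and we start over with a plain range tree search. The x-range of the query is covered by at most two leaves and by $O(fH)$ x-nodes that lie wholly inside it. At the leaves we use the local structures. At each of the other nodes, we search for $y_1$ in $O(h)$ I/Os and scan the points in y-order until we pass $y_2$. The cost is $O(fHh+k/B)=O(f^5+k/B)=O(k/B)$.

The strips and buckets hold $O(HN)$ points and number $O(HN/B)$, so the space is $O(\rho HN/B)$. If $N/B>f$, then $\rho=O(\lg f/\lg h)$ and $H=O(\lg(N/B)/\lg f)$. If $N/B\le f$, then $H=O(1)$ and $\rho=O(\lg(N/B)/\lg h)$, because $h\le1+\lg(N/B)$. In both cases $\rho H=O(\lg(N/B)/\lg h)$, as required.
\end{proof}

\section{A Structure for Approximate Counting}

We count exactly when $k$ is small, and use sketches when $k$ is large.

\subsection{Small Counts}

The local structure packs short counters into a block, in the manner of \cite{t14} and of compressed range trees \cite{gaa03}.

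\begin{lemma}\label{lem:counter}
Consider $m\le Bf^{O(1)}$ points, each carrying one of $O(f)$ labels. They can be kept in $O(1+m/B)$ blocks and updated in $O(g)$ I/Os. Given a y-interval and a set of labels, we can count the matching points in $O(g)$ I/Os.
\end{lemma}

\begin{proof}
Use a B-tree on the y-coordinates with $\Theta(B)$ points per leaf and fanout $\Theta(\sqrt B)$. Its height is $O(g)$. Each internal node has a table that gives, for every child and every label, the number of points below that child with that label. A counter needs $O(\lg f)$ bits, so a table has $O(\sqrt B f\lg f)$ bits. By the choice of $f$, this is $O(B\lg N)$ bits, or $O(1)$ blocks. A set of labels is a mask of $O(f)$ bits and also fits in $O(1)$ blocks.

A query reads two root-to-leaf paths. An update changes one counter per level. When nodes split or merge, their tables and their rows in the parent's table are obtained from the $O(1)$ nodes involved.
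\end{proof}

Apply Lemma~\ref{lem:small} with $a=27$, so that $\tau=Bf^{22}$. Each internal x-node gives distinct labels to its children, and stores the sequence of labels in $O(f\lg f)$ bits. In its strips and buckets, a point carries the label of the child containing it, and the local structure is that of Lemma~\ref{lem:counter}.

When an x-node of weight $w$ splits, one half receives a fresh label. We relabel its points in the strips of the parent during one simultaneous scan in y-order. This takes $O(wg)$ I/Os, which is within the cost of the split. The buckets of the parent are recomputed anyway.

At a leaf of $\cX$, the local structure is a weight-balanced B-tree on the x-coordinates, with branching parameter $f$ and leaves of size $\Theta(B)$. It has $O(1)$ levels, since it holds fewer than $K$ points. Each of its internal nodes has a structure of Lemma~\ref{lem:counter}, labeled and maintained as above. It is updated in $O(g)$ amortized I/Os and counts any rectangle in $O(g)$ I/Os.

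By Lemma~\ref{lem:small}(ii), each piece can now be counted in $O(g)$ I/Os. So in $O(h)$ I/Os we either obtain $k$ exactly or learn that $k\ge\tau$. The space is $O(HN/B)$.

\subsection{Large Counts}

We use a second base structure, with $a=17$ and no local structures. Write $K_0=Bf^{17}$ for its strip parameter, and let $\delta=\epsilon/3$, assuming $\epsilon<1$.

\head{Structure.} Each strip has a \emph{recorded size}, which is its size when it was created. After $\delta K_0$ updates in a strip, we replace it by an identical new one. This is one more kind of repair, and it multiplies the update cost by a constant. The B-tree on the strips of a node is augmented with sums of recorded sizes.

Consider a record $R(v,z)$ with $v$ internal, a child $u$ of $v$, and a child $z'$ of $z$. Let $T(y)$ be the total recorded size of the strips of $u$ contained in $I(z')\cap[y,\infty)$. We summarize $T$ by a logarithmic sketch \cite{st12}. For each $t\ge0$, take the highest strip endpoint $y$ with $T(y)\ge(1+\delta)^t$, if there is one, and store it as a \emph{pivot} together with $T(y)$. There are $O(\lg N)$ pivots, each found in $O(h)$ I/Os.

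For any $y$, the value stored with the lowest pivot at or above $y$ lies between $T(y)/(1+\delta)$ and $T(y)$. (Use 0 if there is no such pivot.) Recorded sizes are off by at most $\delta K_0$, and an interval meets at most two strips that it does not contain. So this value estimates the number of points of $S_u$ in $I(z')\cap[y,\infty)$ with relative error $2\delta$ and additive error $O(K_0)$. A symmetric sketch handles $I(z')\cap(-\infty,y]$.

Let $X$ be a union of consecutive child ranges of $v$, and let $y_1<y_2$ lie in different children of $z$. The interval $[y_1,y_2]$ meets each child of $z$ in a suffix, a prefix, the whole range, or not at all. We estimate the number of points in $X\times[y_1,y_2]$ by adding $O(f^2)$ sketch values.

This sum depends only on $X$ and on the positions of $y_1$ and $y_2$ among the $O(f^2\lg N)=O(f^4)$ pivots and child boundaries of the record. The payload consists of these values in a B-tree, and of a table of all $O(f^{10})$ possible sums. It supports a lookup in $O(g)$ I/Os. It is computed by brute force in $O(f^{14})=O(K_0g/f^3)$ I/Os.

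The payload depends on the points only through the recorded sizes, so it never needs refreshing. By Lemma~\ref{lem:base}, an update takes $O(h)$ amortized I/Os. If $N\ge K_0$, the $O(H^2N/K_0)$ payloads occupy $O(HN/B)$ blocks. Otherwise there are $O(1)$ payloads, each of constant size.

\head{Query.} Find the nodes $v$, the intervals $X_v$, the strips containing $y_1$, and the y-node $z$, as in Section~\ref{sec:small}. Ignore the two leaves, which hold fewer than $2K_0$ points. Also ignore every $v$ at which $J$ meets at most two strips, as it contributes at most $8K_0$ points. At every other $v$, the successor of the strip containing $y_1$ lies inside $J$. So $z$ is internal, and the list of that successor leads to $R(v,z)$. We look up the estimate for $X_v\times J$ there, and return the sum of these estimates. The cost is $O(Hg)=O(h)$.

The sum combines $O(Hf^2)=O(f^4)$ sketch values, so its error is at most $2\delta k+O(f^4K_0)$. The second term is $O(Bf^{21})=O(\tau/f)$, which is at most $\delta\tau$ when $f_0$ is large enough. We use this structure only when $k\ge\tau$, and the error is then at most $3\delta k=\epsilon k$. Since $H=O(\lg_{B\lg N}N)$, Theorem~\ref{thm:count} follows.

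\section*{Appendix: Proof of Lemma~\ref{lem:local}}

We use two known structures for rectangles that are unbounded on one fixed side. Both store $m$ points in $O(1+m/B)$ blocks.
\begin{itemize}
\item[(A)] The external priority search tree \cite{asv99} has query cost $O(\lg_B m+k/B)$ and update cost $O(\lg_B m)$.
\item[(B)] For $m=O(B^{3/2})$, the structure of \cite[Theorem 2]{b16}, based on \cite{asv99}, has query cost $O(1+k/B)$. It is built in $O(1+m/B)$ I/Os from points sorted along the axis on which queries are bounded at both ends.
\end{itemize}

Build a weight-balanced B-tree on the x-coordinates, with branching parameter $d$ and leaves of size $\Theta(B)$. It has $O(\rho)$ levels. Each node stores its points in two structures of type (A) or (B), one for rectangles unbounded to the left and one for rectangles unbounded to the right. The space is $O(\rho(1+m/B))$.

A rectangle unbounded on one of these sides is handled at the root, in $O(g+k/B)$ I/Os. For a general rectangle, we find the lowest node whose range contains its x-range. If this node is a leaf, we scan it. Otherwise, within each child the query is unbounded on at least one side, and we query $O(d)$ children in $O(dg+k/B)$ I/Os. The remaining details depend on $B$.

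\head{Case $B<\lg^{10}N$.} Use (A). Here $f=O(\sqrt{\lg N})$ and $h=\Omega(\lg N/\lg\lg N)$. Hence $\rho=O(1)$ and $g=O(\lg\lg N)=O(\sqrt h)$. The lowest node is found in $O(d)$ I/Os, and $dg=O(h)$.

An update changes $O(1)$ structures of type (A), in $O(g)$ I/Os. When a node splits, we rebuild its structures by insertions, at $O(g)$ I/Os per point. We rebuild the entire tree in the same way when half of its points have been deleted. Both add $O(g)$ amortized I/Os per update.

\head{Case $B\ge\lg^{10}N$.} Use (B), which applies because $f=O(B^{1/20})$ and so $m=O(B^{3/2})$. Here $g=O(1)$. The tree has $O(\sqrt B)$ nodes, so all of their ranges fit in $O(1)$ blocks and the lowest node is found in $O(1)$ I/Os.

We keep up to $B$ pending updates in $O(1)$ further blocks, and a query corrects its output against them. This adds $O(1)$ I/Os, because at most $B$ of the points it finds have been deleted. When $B$ updates are pending, we rebuild the tree. Sorting on each of its $O(\lg B)$ levels takes $O(\sqrt B\lg^2B)=O(B)$ I/Os in all, which is $O(1)$ per update. \qed

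\end{document}
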